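\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\tH}{\widetilde H}
\newcommand{\tR}{\widetilde R}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\frac}
\DeclareMathOperator{\Null}{Null}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\title[Dispersive estimates with threshold eigenvalues]
{Dispersive estimates for Schr\"odinger operators with threshold
eigenvalues: a short proof in all dimensions $n\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the low energy $L^1(\R^n)\to L^\infty(\R^n)$
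estimates of Goldberg and Green for $H=-\Delta+V$ when zero is an
eigenvalue. In particular, there is a rank one operator $F_t$ of size
$|t|^{2-\f n2}$ with
$$
\|e^{itH}\chi(H)P_{ac}(H)-F_t\|_{L^1\to L^\infty}\les|t|^{1-\f n2},
\qquad |t|>1,
$$
and the free rate $|t|^{-\f n2}$ is restored by two orthogonality
conditions on the eigenfunctions. We remove the eigenvalue by a finite
rank perturbation, recover the resolvent from an exact identity, and apply
Wiener's lemma in the energy variable. The only kernel to be estimated is a
Gaussian. The proof treats even and odd $n\geq5$ together. It also lowers
the required decay rates of $V$ from $n+4$ and $n+8$ to $n$ and $n+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_0=-\Delta$ and $H=H_0+V$ on $\R^n$. Throughout, $V$ is real-valued
and, with $\la x\ra=1+|x|$,
\begin{equation}\label{eq:hyp}
n\geq5,\qquad |V(x)|\les\la x\ra^{-\beta},\qquad \beta>n.
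\end{equation}
The free propagator obeys
$\|e^{itH_0}\|_{L^1\to L^\infty}\les|t|^{-\f n2}$. We ask how much of this
decay remains for $e^{itH}P_{ac}(H)$, where $P_{ac}(H)$ projects onto the
absolutely continuous subspace.

Journ\'e, Soffer and Sogge \cite{JSS} obtained the free rate when zero
energy is regular and $V$ has enough decay and smoothness. Goldberg and
Visan \cite{GV} showed that some smoothness is necessary at high energy,
so we consider low energies only. There the obstruction is an eigenvalue
at zero. Following the three dimensional work of Jensen and Kato
\cite{JK}, Jensen \cite{Jen} found that it can slow the decay between
weighted $L^2$ spaces to $|t|^{2-\f n2}$. The $L^1\to L^\infty$ theory is
due to Goldberg and Green, in \cite{GGodd} for odd $n$ and in \cite{GG} for
even $n$. See also \cite{CHHZ} for pointwise kernel bounds in odd
dimensions.

Decay estimates can also be deduced from $L^p$ bounds for the wave
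operators, which are studied in the presence of a zero eigenvalue in
\cite{FY,GGwave,EGL,CMY}. To transfer the $L^1\to L^\infty$ bound in this
way one needs $p=\infty$. Cheng, Miao and Yao \cite{CMY} show that this
endpoint fails unless the harmonic second moments of $V\psi$ vanish for
every $\psi\in\Null H$, along with the moments of order zero and one.
That route therefore does not give Theorem~\ref{thm:main} below.

We use the notation of \cite{GG}. Thus
$\|f\|_{L^{p,\sigma}}=\|\la x\ra^\sigma f\|_p$, the orthogonal projection
onto $\Null H$ is $P_e$, and $P_eV1VP_e$ is the operator with kernel
$(P_eV)(x)(P_eV)(y)$. We write $P_eV1=0$ if $\int V\psi\,dx=0$ for all
$\psi\in\Null H$, and $P_eVx=0$ if $\int x_jV\psi\,dx=0$ for all such
$\psi$ and all $j$. The cut-off $\chi$ is any real function in
$C_c^\infty(-\lambda_1,\lambda_1)$, where $\lambda_1>0$ is small depending
on $V$. Only its values on $[0,\infty)$ affect $\chi(H)P_{ac}(H)$, so the
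cut-offs of \cite{GG} are included.

\begin{theorem}\label{thm:reg}
Assume \eqref{eq:hyp}. If $\Null H=\{0\}$, then
$$
\|e^{itH}\chi(H)P_{ac}(H)\|_{L^1\to L^\infty}\les\la t\ra^{-\f n2}.
$$
\end{theorem}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and let zero be an eigenvalue of $H$.
\begin{enumerate}
\item\label{p1} If $P_eV1\neq0$, there is a scalar multiple $F_t$ of the
rank one operator $P_eV1VP_e$ with
$\|F_t\|_{L^1\to L^\infty}\les\la t\ra^{2-\f n2}$ and
$$
\|e^{itH}\chi(H)P_{ac}(H)-F_t\|_{L^1\to L^\infty}\les\la t\ra^{1-\f n2}.
$$
\item\label{p2} If $P_eV1=0$, there is a finite rank operator $G_t$ with
$\|G_t\|_{L^1\to L^\infty}\les\la t\ra^{1-\f n2}$ and
$$
\|e^{itH}\chi(H)P_{ac}(H)-G_t\|_{L^1\to L^\infty}
\les\la t\ra^{\f12-\f n2}.
$$
If moreover $\beta>n+2$, then
$$
\|e^{itH}\chi(H)P_{ac}(H)-G_t\|_{L^{1,1}\to L^{\infty,-1}}
\les\la t\ra^{-\f n2}.
$$
\item\label{p3} If $P_eV1=0$, $P_eVx=0$ and $\beta>n+2$, then
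$$
\|e^{itH}\chi(H)P_{ac}(H)\|_{L^1\to L^\infty}\les\la t\ra^{-\f n2}.
$$
\end{enumerate}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of both \cite{GG} and
\cite{GGodd}. In those papers the error in part (\ref{p1}) is
$o(|t|^{2-\f n2})$ for $\beta>n$, and $O(|t|^{1-\f n2})$ for $\beta>n+4$.
The error in part (\ref{p2}) is $O(|t|^{1-\f n2})$ without weights and
$o(|t|^{1-\f n2})$ with small weights, for $\beta>n+4$. Both of these
follow from the unweighted bound $\la t\ra^{\f12-\f n2}$. The two estimates
of order $|t|^{-\f n2}$ in Theorem~\ref{thm:main} are proved there for
$\beta>n+8$. As a supplement we compute the leading terms of $F_t$ and
$G_t$ in Proposition~\ref{prop:lead}. We do not treat the further three
term expansion in \cite[Corollary 1.3]{GG}.

Let $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$, and let $(f,g)=\int fg\,dx$,
with no complex conjugate. For $f,g\in L^2$ and $\eta\in C_c^\infty(\R)$,
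the Stone formula reads
\begin{multline}\label{Stone}
(g,e^{itH}\eta(H)P_{ac}(H)f)\\
=\f1{2\pi i}\int_\R e^{itE}\eta(E)
\lim_{\eps\downarrow0}\big(g,[R(E+i\eps)-R(E-i\eps)]f\big)\,dE.
\end{multline}
The limit is taken for almost every $E$. This form of the formula follows
from Fatou's theorem: the Poisson integral of a finite measure converges
almost everywhere to the density of its absolutely continuous part.

The proof in \cite{GG} expands the Hankel function kernel of
$R_0(\lambda^2)$ in powers and logarithms through order $\lambda^{n+2}$.
It carries this expansion through two operator inversions, and then
bounds a Born series and its tail by stationary phase. We need none of
these steps. Adding a finite rank operator to $H$ gives an operator $\tH$
with no kernel, and the identity \eqref{eq:key} expresses $R$ through the
resolvent of $\tH$ and the eigenfunctions of $H$. For each factor in that
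identity we record one number, the decay rate of its Fourier transform in
$E$. Such rates survive products and inverses. The theorem is thereby
reduced to the decay of the \emph{free} evolution of an eigenfunction.

Several ingredients have earlier sources. Operator-valued Wiener lemmas
were applied to the Schr\"odinger equation by Beceanu \cite{Bec1} and by
Beceanu and Goldberg \cite{BG}; see also \cite{EGG}. Closest in spirit is
Beceanu's treatment of threshold states in $\R^3$ \cite{Bec2}, where the
transform is taken in $\sqrt E$. Our proof of Wiener's lemma is the usual
localization argument, combined with a bound on convolution powers of a
kind familiar in renewal theory, cf.\ \cite{CNW}. Removing a kernel by a
finite rank term is classical. Jensen and Nenciu \cite{JN} do so for the
Birman--Schwinger operator, whereas we do so for $H$ itself. The use of a
spatial Taylor expansion to exploit the orthogonality conditions comes
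from \cite[Section 4]{GG}. Smoothing by $e^{-H}$ is a standard device,
see \cite{Sim}. Apart from textbook facts, everything we use is proved
below.

Section~\ref{sec:res} introduces the function classes and derives the
resolvent identity. Section~\ref{sec:free} estimates its terms, and
Section~\ref{sec:disp} deduces the theorems. Two elementary integral
lemmas are proved in Section~\ref{sec:int}.

\section{Resolvent identities}\label{sec:res}

We work with the spaces
$$
X=L^1\cap L^2,\qquad X^*=L^2+L^\infty,\qquad
X_1=\la x\ra^{-1}X,\qquad X_1^*=\la x\ra X^*.
$$
Then $X_1\subset X\subset L^2\subset X^*\subset X_1^*$, and
$(\cdot,\cdot)$ is bounded on $X\times X^*$ and on $X_1\times X_1^*$.
Multiplication by a function in $L^1\cap L^\infty$ maps $X^*$ to $X$.
For functions of the energy we put
$\widehat A(t)=\f1{2\pi}\int_\R e^{itE}A(E)\,dE$, so that
$\widehat{AA'}=\widehat A*\widehat{A'}$.

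\begin{defin}
Let $s>1$ and let $Y$ be a Banach space. We write $A\in\A_s(Y)$ if, for
some $\delta>0$, $A$ is a norm continuous $Y$-valued function on the
half-disc $\{\Im z\geq0,\ |z|<\delta\}$ and
$$
\|\widehat{\eta A}(t)\|_Y\les_\eta\la t\ra^{-s}
\qquad\text{for every }\eta\in C_c^\infty(-\delta,\delta).
$$
A function given for $\Im z>0$ belongs to $\A_s(Y)$ if it has such an
extension. We write $\A_s(Y,Y')$ when the values are bounded operators
$Y\to Y'$, and $\A_s$ when the space is clear.
\end{defin}

These classes decrease as $s$ increases. The following rules are proved
in Section~\ref{sec:int}.

\begin{lemma}\label{lem:W}
Let $s>1$.
\begin{enumerate}
\item[(a)] Entire functions belong to $\A_s$. So does
$\int_0^\infty e^{irz}K(r)\,dr$ if $K$ is continuous and
$\|K(r)\|\les\la r\ra^{-s}$.
\item[(b)] The product of two functions of class $\A_s$, under any bounded
bilinear map, is of class $\A_s$.
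\item[(c)] If $A\in\A_s(Y,Y)$ and $A(0)$ is invertible, then
$A^{-1}\in\A_s(Y,Y)$.
\item[(d)] If $A\in\A_s$, $A(0)=0$ and
$\eta\in C_c^\infty(-\delta,\delta)$, then $\eta(E)A(E)/E$ is integrable
and its Fourier transform is $O(\la t\ra^{1-s})$.
\end{enumerate}
\end{lemma}

For $r\geq0$ let $U_r=e^{-(1+ir)H_0}$. This is convolution with
\begin{equation}\label{eq:p}
p_r(x)=(4\pi\tau)^{-\f n2}e^{-|x|^2/4\tau},\qquad \tau=1+ir,
\end{equation}
and $|p_r(x)|\les\la r\ra^{-\f n2}$ because $\Re(1/\tau)>0$.

\begin{lemma}\label{lem:R0}
Let $L:Y\to L^2$ and $L':L^2\to Y'$ be bounded, and let $s>1$. If
$\|L'U_rL\|\les\la r\ra^{-s}$, then $L'R_0L\in\A_s(Y,Y')$. In particular,
$R_0\in\A_{n/2}(X,X^*)$.
\end{lemma}

\begin{proof}
For $\Im z>0$ the spectral theorem gives
\begin{equation}\label{eq:heat}
R_0(z)=\int_0^1e^{\sigma z}e^{-\sigma H_0}\,d\sigma
+ie^z\int_0^\infty e^{irz}U_r\,dr.
\end{equation}
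As operators on $L^2$, the first term is entire in $z$ and $U_r$ is norm
continuous in $r$. Apply Lemma~\ref{lem:W}(a) and (b).
\end{proof}

We now remove the eigenvalue. The space $\Null H$ is finite dimensional
(see the proof of Lemma~\ref{lem:tR}) and invariant under conjugation.
Let $\psi_1,\dots,\psi_m$ be a real orthonormal basis. By linear
independence there are real $\theta_1,\dots,\theta_m\in C_c^\infty(\R^n)$
with $(\theta_j,\psi_k)=\delta_{jk}$. A row of functions
$u=(u_1,\dots,u_m)$ acts on $c\in\C^m$ by $uc=\sum c_ju_j$, and $u^Tf$
denotes the column with entries $(u_j,f)$. The rows $\Psi=(\psi_j)$ and
$\Theta=(\theta_j)$ satisfy
$$
\Psi\Psi^T=P_e,\qquad \Psi^T\Psi=\Theta^T\Psi=\Psi^T\Theta=I.
$$
Define
$$
W=V+\Theta\Theta^T,\qquad \tH=H_0+W=H+\Theta\Theta^T,\qquad
\tR(z)=(\tH-z)^{-1}.
$$
The operator $W$ is bounded from $X^*$ to $X$, and from $X_1^*$ to $X_1$
if $\beta>n+2$. Both $H$ and $\tH$ are self-adjoint on the Sobolev space
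$\mathcal D=H^2(\R^n)$ and commute with conjugation. Hence bounded
functions of them are symmetric with respect to $(\cdot,\cdot)$.

\begin{lemma}\label{lem:tR}
We have $\Null\tH=\{0\}$ and $\tR\in\A_{n/2}(X,X^*)$.
\end{lemma}

\begin{proof}
The spatial Fourier transform of $f\in X$ lies in $L^2\cap L^\infty$, and
$|\xi|^{-2}$ is locally square integrable since $n\geq5$. By dominated
convergence, $R_0(0)$ is the multiplier $|\xi|^{-2}$, and it is bounded
from $X$ to $\mathcal D$. Multiplication by $V$ is compact from
$\mathcal D$ to $X$. This is Rellich's theorem if $V$ has compact support,
and it follows in general by approximating $V$ in $L^2\cap L^\infty$. So
$VR_0(0)$ is compact on $X$. As $\psi\mapsto H_0\psi=-V\psi$ embeds
$\Null H$ in the kernel of $I+VR_0(0)$, this confirms that $m<\infty$.
It follows that $WR_0(0)$ is compact on $X$ too.

Suppose $\tH g=0$. Applying $\Psi^T$ gives $\Theta^Tg=0$, so $Hg=0$. Thus
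$g=\Psi c$ with $c=\Theta^Tg=0$, which proves the first claim.

If $f\in X$ and $f+WR_0(0)f=0$, then $g=R_0(0)f\in\mathcal D$ solves
$\tH g=0$, so $f=H_0g=0$. By the Fredholm alternative, $I+WR_0(0)$ is
invertible on $X$. Lemmas~\ref{lem:W} and \ref{lem:R0} now give
$\tR=R_0(I+WR_0)^{-1}\in\A_{n/2}(X,X^*)$.
\end{proof}

To return from $\tR$ to $R$, define for $\Im z>0$ a row of functions and
two $m\times m$ matrices:
$$
u(z)=\tR(z)\Psi,\qquad a(z)=\Psi^T\tR(z)\Psi,\qquad B(z)=\Theta^Tu(z).
$$

\begin{lemma}\label{lem:key}
We have $B=I+za$, and $B(i\eps)\to I$ as $\eps\downarrow0$. Wherever $B$
is invertible,
\begin{equation}\label{eq:key}
R(z)=-\f{P_e}z+\Psi b(z)\Psi^T+S(z),
\end{equation}
with
\begin{align}
b&=z^{-1}(I-B^{-1})=aB^{-1}=B^{-1}a,\label{eq:b}\\
S&=\tR-uB^{-1}\Psi^T-\Psi B^{-1}u^T-z\,uB^{-1}u^T.\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
From $(\tH-z)\Psi=\Theta-z\Psi$ we get $\tR\Theta=\Psi+zu$, and by
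symmetry $\Theta^T\tR=(\Psi+zu)^T$. Hence $B=(\Psi+zu)^T\Psi=I+za$, which
also shows that the three expressions in \eqref{eq:b} agree. Since $\tH$
has no kernel, $\eps\tR(i\eps)\to0$ strongly on $L^2$, so $B(i\eps)\to I$.

Apply the resolvent identity $R=\tR+R\Theta\Theta^T\tR$ to $\Psi$. As
$R\Psi=-\Psi/z$, the result is $-\Psi/z=u+R\Theta B$. Solving for
$R\Theta$ and substituting back gives
$$
R=\tR-z^{-1}(\Psi+zu)B^{-1}(\Psi+zu)^T.
$$
Multiplying out yields \eqref{eq:key}.
\end{proof}

\section{The free evolution of the eigenfunctions}\label{sec:free}

Let $\N_0=\Null H$. Let $\N_1$ be the subspace on which $\int V\psi\,dx=0$,
and $\N_2\subset\N_1$ the subspace on which also $\int xV\psi\,dx=0$. Put
$$
s_0=\f n2-1,\qquad s_1=\f n2-\f12,\qquad s_2=\f n2.
$$
All three numbers exceed $1$. This section classifies the terms of
\eqref{eq:key} as follows.

\begin{prop}\label{prop:terms}
\leavevmode
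\begin{enumerate}
\item[(i)] If $\Null H=\N_\nu$ with $\nu\in\{0,1,2\}$, then
$S\in\A_{s_\nu}(X,X^*)$, and the matrices $B^{-1}$ and $a-\Psi^TR_0\Psi$
belong to $\A_{s_\nu}$.
\item[(ii)] If $\Null H=\N_1$ and $\beta>n+2$, then
$S\in\A_{n/2}(X_1,X_1^*)$, and the same two matrices belong to $\A_{n/2}$.
\item[(iii)] If $\psi_j$ or $\psi_k$ lies in $\N_1$, then
$a_{jk}\in\A_{n/2-1}$. If $\Null H=\N_2$ and $\beta>n+2$, then
$a\in\A_{n/2}$.
\end{enumerate}
\end{prop}

An eigenfunction $\psi$ need not be integrable, but $H_0\psi=-V\psi$ is
well localized. We therefore evolve $H_0\psi$ and integrate in time. This
brings in the following kernel, whose bounds are checked in
Section~\ref{sec:int}.

\begin{lemma}\label{lem:q}
The function $q_r(x)=i\int_r^\infty p_\rho(x)\,d\rho$ satisfies
$$
\|\nabla^\nu q_r\|_\infty\les\la r\ra^{-s_\nu}\quad(\nu=0,1,2),
\qquad |\nabla q_r(x)|\les|x|\la r\ra^{-\f n2}.
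$$
\end{lemma}

\begin{lemma}\label{lem:psi}
Let $\psi,\psi'\in\Null H$.
\begin{enumerate}
\item[(a)] If $\psi\in\N_\nu$, then
$\|U_r\psi\|_\infty\les\la r\ra^{-s_\nu}$. If $\psi\in\N_1$, then also
$|U_r\psi(x)|\les\la x\ra\la r\ra^{-\f n2}$.
\item[(b)] If $\psi$ or $\psi'$ lies in $\N_1$, then
$|(\psi',U_r\psi)|\les\la r\ra^{1-\f n2}$. If both lie in $\N_2$ and
$\beta>n+2$, then $|(\psi',U_r\psi)|\les\la r\ra^{-\f n2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi=H_0\psi=-V\psi$, and likewise $\varphi'=-V\psi'$. By
Cauchy--Schwarz, $\la x\ra^k\varphi\in L^1$ when $\beta>\f n2+k$. We may
thus always take $k=2$, and we may take $k=4$ if $\beta>n+2$.

We have $\partial_rU_r\psi=-iU_r\varphi$, and $U_r\to0$ weakly on $L^2$ by
the Riemann--Lebesgue lemma. Integrating from $r$ to $\infty$ gives
$U_r\psi=q_r*\varphi$. Taylor's formula and the bound on $\nabla^2q_r$
then yield
$$
U_r\psi(x)=q_r(x)\int\varphi\,dy-\nabla q_r(x)\cdot\int y\varphi\,dy
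+O(\la r\ra^{-\f n2}),
$$
uniformly in $x$. Part (a) follows from Lemma~\ref{lem:q}.

For (b), let $h(r)=(\psi',U_r\psi)$. Both $h$ and $\partial_rh$ tend to
zero as $r\to\infty$, and
\begin{equation}\label{eq:h}
\partial_r^2h(r)=-(\varphi',U_r\varphi)
=-(4\pi\tau)^{-\f n2}\iint e^{-w}\varphi'(x)\varphi(y)\,dx\,dy,
\qquad w=\f{|x-y|^2}{4\tau}.
\end{equation}
Since $\Re w\geq0$, we have $|e^{-w}-1|\leq|w|$ and
$|e^{-w}-1+w|\leq|w|^2$. Under the first hypothesis the term $1$ has
integral zero, so $\partial_r^2h=O(\la r\ra^{-\f n2-1})$. Under the second,
the term $w$ has integral zero as well, because
$|x-y|^2=|x|^2-2x\cdot y+|y|^2$. Then
$\partial_r^2h=O(\la r\ra^{-\f n2-2})$. Integrate twice from infinity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:terms}]
The identity $\tR=R_0-\tR WR_0$ and the symmetry of $\tR$ give
\begin{equation}\label{eq:ua}
u_k=R_0\psi_k-\tR WR_0\psi_k,\qquad
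a_{jk}-(\psi_j,R_0\psi_k)=-(u_j,WR_0\psi_k).
\end{equation}
In case (i), Lemmas~\ref{lem:R0} and \ref{lem:psi}(a) show that
$R_0\psi_k\in\A_{s_\nu}(X^*)$, so $WR_0\psi_k\in\A_{s_\nu}(X)$. By
\eqref{eq:ua}, Lemma~\ref{lem:tR} and the product rule,
$u_k\in\A_{s_\nu}(X^*)$ and $a-\Psi^TR_0\Psi\in\A_{s_\nu}$. Hence
$B=\Theta^Tu\in\A_{s_\nu}$. Since $B(0)=I$, Lemma~\ref{lem:W}(c) gives
$B^{-1}\in\A_{s_\nu}$. Every factor in \eqref{eq:S} is now of class
$\A_{s_\nu}$, which proves (i).

In case (ii) we start instead from $R_0\psi_k\in\A_{n/2}(X_1^*)$. Then
$WR_0\psi_k\in\A_{n/2}(X_1)$ and $u_k\in\A_{n/2}(X_1^*)$, and the
remaining steps are unchanged.

Part (iii) follows from (i), with $\nu=0$ and $\nu=2$ respectively, once
Lemmas~\ref{lem:R0} and \ref{lem:psi}(b) are applied to
$(\psi_j,R_0\psi_k)$.
\end{proof}

\section{Dispersive estimates}\label{sec:disp}

Only finitely many functions of class $\A_s$ occur in the argument. We
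take $\lambda_1$ smaller than the radii of all their half-discs. Set
$\eta(E)=e^{2E}\chi(E)$, so that $\chi(H)=e^{-H}\eta(H)e^{-H}$. The
Trotter product formula gives the pointwise bound
$$
|e^{-H}f|\leq e^{\|V\|_\infty}\,p_0*|f|,
$$
where $p_0$ is the Gaussian in \eqref{eq:p}. Hence $e^{-H}$ is bounded
from $L^1$ to $X$, from $L^{1,1}$ to $X_1$, and from $L^2$ to $L^\infty$.
In particular, $\psi_j=e^{-H}\psi_j$ is bounded.

For an operator or matrix $A$ let $\overline Af=\overline{A\bar f}$, and
define
\begin{equation}\label{eq:T}
\T_tA=\f1{2\pi i}\int_\R e^{itE}\eta(E)
\big[A(E)-\overline{A(E)}\,\big]\,dE
=-i\Big[\widehat{\eta A}(t)-\overline{\widehat{\eta A}(-t)}\,\Big].
\end{equation}
If $A\in\A_s$, then $\|\T_tA\|\les\la t\ra^{-s}$.

Insert \eqref{eq:key} into \eqref{Stone}, using
$R(\bar z)=\overline{R(z)}$. The pole $-P_e/z$ has the same limit from
both sides at every $E\neq0$, so it drops out. For
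$f,g\in C_c^\infty(\R^n)$ we obtain
\begin{equation}\label{eq:split}
(g,e^{itH}\chi(H)P_{ac}(H)f)
=(g,\Psi\gamma(t)\Psi^Tf)+\big(e^{-H}g,(\T_tS)e^{-H}f\big),
\end{equation}
where $\gamma(t)=\T_tb$. Here Lemma~\ref{lem:W}(d), applied to
$I-B^{-1}\in\A_{n/2-1}$, shows that $\eta b$ is integrable and that
\begin{equation}\label{eq:gamma}
|\gamma(t)|\les\la t\ra^{2-\f n2}.
\end{equation}
Let $\mathcal E(t)=e^{itH}\chi(H)P_{ac}(H)-\Psi\gamma(t)\Psi^T$. By
\eqref{eq:split}, Proposition~\ref{prop:terms} and the mapping properties
of $e^{-H}$,
\begin{align}
\|\mathcal E(t)\|_{L^1\to L^\infty}&\les\la t\ra^{-s_\nu}
&&\text{if }\Null H=\N_\nu,\label{eq:E}\\
\|\mathcal E(t)\|_{L^{1,1}\to L^{\infty,-1}}&\les\la t\ra^{-\f n2}
&&\text{if }\Null H=\N_1\text{ and }\beta>n+2.\label{eq:Ew}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Here $m=0$, the first term on the right of \eqref{eq:split} is absent, and
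$S=\tR\in\A_{n/2}(X,X^*)$ by Lemma~\ref{lem:tR}.
\end{proof}

To prove Theorem~\ref{thm:main} it remains to examine the matrix
$\gamma(t)$ in each of the three cases. Since the $\psi_j$ are bounded,
each entry contributes $O(|\gamma_{jk}(t)|)$ to the $L^1\to L^\infty$
norm.

\subsection{The case $P_eV1\neq0$}
Choose the basis with $\psi_1=P_eV/\|P_eV\|_2$, so that
$\psi_2,\dots,\psi_m\in\N_1$. By Proposition~\ref{prop:terms}, all entries
of $a$ other than $a_{11}$ belong to $\A_{n/2-1}$, and so does $B^{-1}$.
The formula $b=aB^{-1}$ gives $b_{jk}\in\A_{n/2-1}$ for $j\geq2$, and
$b=B^{-1}a$ gives the same for $k\geq2$. Thus
$|\gamma_{jk}(t)|\les\la t\ra^{1-\f n2}$ unless $j=k=1$. Let $F_t$ have
kernel $\gamma_{11}(t)\psi_1(x)\psi_1(y)$. Part (\ref{p1}) follows from
\eqref{eq:gamma} and from \eqref{eq:E} with $\nu=0$.

\subsection{The case $P_eV1=0$}
Now all entries of $a$ belong to $\A_{n/2-1}$, and hence so do those of
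$b=aB^{-1}$. The finite rank operator $G_t=\Psi\gamma(t)\Psi^T$ therefore
has norm $O(\la t\ra^{1-\f n2})$. The error bounds in part (\ref{p2}) are
\eqref{eq:E} with $\nu=1$, and \eqref{eq:Ew}.

\subsection{The case $P_eV1=0$ and $P_eVx=0$}
For $\beta>n+2$, both $a$ and $B^{-1}$ belong to $\A_{n/2}$, so
$|\gamma(t)|\les\la t\ra^{-\f n2}$. Together with \eqref{eq:E} for $\nu=2$,
this gives part (\ref{p3}). The proof of Theorem~\ref{thm:main} is
complete. \qed

\subsection{The leading terms}
The next result is not needed for the theorems. It shows that the bounds
on $F_t$ and $G_t$ are attained, the latter when $P_eVx\neq0$. Powers are
taken on the principal branch.

\begin{prop}\label{prop:lead}
Let $\chi(0)=1$ and $|t|>1$. If $P_eV1\neq0$, then as operators from $L^1$
to $L^\infty$,
$$
F_t=\f{4(-it)^{2-\f n2}}{(4\pi)^{\f n2}(n-2)(n-4)}\,P_eV1VP_e
+O\Big(|t|^{1-\f n2}\int_0^{|t|}\la r\ra^{2-\f n2}\,dr\Big).
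$$
If $P_eV1=0$ and $\beta>n+2$, then
$$
G_t=\f{2(-it)^{1-\f n2}}{(4\pi)^{\f n2}n(n-2)}
\sum_{\ell=1}^nP_e(x_\ell V)\otimes P_e(x_\ell V)+O(|t|^{-\f n2}).
$$
\end{prop}

\begin{proof}
Let $s=\f n2-2$ in the first case and $s=\f n2-1$ in the second, and put
$h(r)=\Psi^TU_r\Psi$. Keep the term $1$, respectively $-w$, of $e^{-w}$ in
\eqref{eq:h} and integrate. This gives $|\partial_rh|\les\la r\ra^{-s-1}$
and
\begin{equation}\label{eq:has}
h(r)=\f{(1+ir)^{-s}}{(4\pi)^{\f n2}s(s+1)}\,M+O(\la r\ra^{-s-1}).
\end{equation}
Here $M_{jk}=(V,\psi_j)(V,\psi_k)$ in the first case, and
$M_{jk}=\f12\sum_\ell(x_\ell V,\psi_j)(x_\ell V,\psi_k)$ in the second.

By Proposition~\ref{prop:terms} and \eqref{eq:heat}, $B^{-1}\in\A_{s+1}$
and $b-e^zJB^{-1}\in\A_{s+1}$, where
$$
J(z)=i\int_0^\infty e^{irz}h(r)\,dr
=\f1z\int_0^\infty(1-e^{irz})\,\partial_rh(r)\,dr.
$$
The last expression is continuous for $\Im z\geq0$, $z\neq0$, and it is
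$O(|z|^{-\f34})$ since $s\geq\f12$. So we may compute with $J(E+i\eps)$
and let $\eps\downarrow0$ by dominated convergence. We find
$$
\widehat{\eta b}(t)=i\int_0^\infty h(r)K(t+r)\,dr+O(\la t\ra^{-s-1}),
$$
where $K$ is the transform of $e^E\eta B^{-1}$. It satisfies
$|K(t)|\les\la t\ra^{-s-1}$ and $\int K=I$.

Let $t>1$ and $\mu(t)=t^{-s-1}\int_0^t\la r\ra^{-s}dr$, and note that
$t^{-2s}+t^{-s-1}\les\mu(t)$. Splitting the integral at $r=t$ gives
$\widehat{\eta b}(t)=O(\mu(t))$. In $\widehat{\eta b}(-t)$, the region
$|r-t|>t/2$ obeys the same bound, since $|r-t|\approx r+t$ there. In the
remaining region $h(r)=h(t)+O(t^{-s-1}|r-t|)$, and the integral of
$K(r-t)$ is $I+O(t^{-s})$. Hence $\widehat{\eta b}(-t)=ih(t)+O(\mu(t))$.
By \eqref{eq:T},
$$
\gamma(-t)=\overline{\gamma(t)}=h(t)+O(\mu(t)),
$$
and \eqref{eq:has} gives both formulas.
\end{proof}

\section{Integral estimates}\label{sec:int}

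\begin{proof}[Proof of Lemma~\ref{lem:W}]
Suppose that $\|K_j(t)\|\leq C\la t\ra^{-s}$ and $\|K_j\|_{L^1}\leq\kappa$
for $1\leq j\leq N$. If $t=t_1+\dots+t_N$, then
$\la t_j\ra\geq\la t\ra/N$ for some $j$. Using the pointwise bound on that
factor and integrating the others gives
\begin{equation}\label{eq:conv}
\|K_1*\dots*K_N(t)\|\leq CN^{s+1}\kappa^{N-1}\la t\ra^{-s}.
\end{equation}

(a) If $A$ is entire, then $\eta A$ is smooth with compact support. In the
second case
$\widehat{\eta A}(t)=\int_0^\infty\widehat\eta(t+r)K(r)\,dr$, and
\eqref{eq:conv} applies with $N=2$. Continuity up to the real axis follows
by dominated convergence.

(b) Write $\eta AA'=(\eta A)(\zeta A')$ with a cut-off $\zeta$ equal to $1$
on the support of $\eta$, and use \eqref{eq:conv} with $N=2$.

(c) We may assume $A(0)=I$. Then $A^{-1}$ exists and is continuous on a
smaller half-disc. Fix $\eta\in C_c^\infty(-\delta,\delta)$ equal to $1$
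near zero, and put $\eta_\eps(E)=\eta(E/\eps)$. Let $K$ and $K_\eps$ be the
transforms of $\eta(I-A)$ and $\eta_\eps(I-A)$. For small $\eps$ we have
$\eta_\eps\eta=\eta_\eps$, so $K_\eps=\widehat{\eta_\eps}*K$. Since
$\int K=I-A(0)=0$,
$$
\|K_\eps\|_{L^1}\leq\int_\R
\|\widehat\eta(\cdot-\eps r)-\widehat\eta\|_{L^1}\|K(r)\|\,dr
\longrightarrow0\qquad(\eps\to0).
$$
Fix $\eps$ with $\|K_\eps\|_{L^1}\leq\f12$. By hypothesis
$\|K_\eps(t)\|\leq C_\eps\la t\ra^{-s}$. So \eqref{eq:conv} shows that the
sum of convolution powers $Q=\sum_{N\geq1}K_\eps^{*N}$ is
$O(\la t\ra^{-s})$. On an interval about zero where $\eta_\eps=1$, the
Neumann series gives $A(E)^{-1}=I+\int e^{-itE}Q(t)\,dt$. For a cut-off
$\zeta$ supported in that interval, the transform of $\zeta A^{-1}$ is
$\widehat\zeta I+\widehat\zeta*Q=O(\la t\ra^{-s})$.

(d) Let $K=\widehat{\eta A}$. Since $\int K=0$,
$$
\|\eta(E)A(E)\|\leq\int_\R|e^{-itE}-1|\,\|K(t)\|\,dt\les|E|^\alpha,
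\qquad 0<\alpha<\min(1,s-1).
$$
Thus $\eta A/E$ is integrable. Its transform tends to zero at $\pm\infty$
and has derivative $iK(t)=O(\la t\ra^{-s})$. Integrate from $+\infty$ if
$t\geq0$, and from $-\infty$ if $t<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:q}]
The case $\nu=0$ follows from $|p_r|\les\la r\ra^{-\f n2}$. For $x$ in a
bounded set the spatial derivatives of $p_r$ obey the same bound, so we
may differentiate $q_r$ under the integral sign. From \eqref{eq:p},
$$
\partial_j\partial_kp_r
=\Big(\f{x_jx_k}{4\tau^2}-\f{\delta_{jk}}{2\tau}\Big)p_r,\qquad
-i\partial_rp_r=\Big(\f{|x|^2}{4\tau^2}-\f n{2\tau}\Big)p_r.
$$
For $x\neq0$ and $\omega=x/|x|$ it follows that
$$
\partial_j\partial_kp_r=-i\omega_j\omega_k\,\partial_rp_r
+\f{n\omega_j\omega_k-\delta_{jk}}{2\tau}\,p_r.
$$
The first term is an exact derivative in $r$, and the second is
$O(\la r\ra^{-\f n2-1})$. Therefore, uniformly in $x$,
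$$
\partial_j\partial_kq_r=-\omega_j\omega_kp_r+O(\la r\ra^{-\f n2})
=O(\la r\ra^{-\f n2}),
$$
which is the case $\nu=2$. Taylor's formula gives
$\|\nabla q_r\|_\infty\les\ell^{-1}\|q_r\|_\infty
+\ell\|\nabla^2q_r\|_\infty$ for every $\ell>0$, and the choice
$\ell=\la r\ra^{\f12}$ yields the case $\nu=1$. Finally, $q_r$ is even, so
$\nabla q_r(0)=0$ and $|\nabla q_r(x)|\les|x|\,\|\nabla^2q_r\|_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bec1} M. Beceanu, \emph{New estimates for a time-dependent
Schr\"odinger equation}, Duke Math. J. 159 (2011), 417--477.

\bibitem{Bec2} M. Beceanu, \emph{Dispersive estimates in $\R^3$ with
threshold eigenstates and resonances}, arXiv:1201.5331.

\bibitem{BG} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive
estimates for a scaling-critical class of potentials}, Comm. Math. Phys.
314 (2012), 471--481.

\bibitem{CHHZ} H. Cheng, S. Huang, T. Huang and Q. Zheng, \emph{Pointwise
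estimates for the fundamental solutions of higher order Schr\"odinger
equations in odd dimensions II: high dimensional case}, arXiv:2409.00117.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, \emph{Endpoint mapping
properties of wave operators for Schr\"odinger operators in dimensions
$n\geq3$}, arXiv:2610.00869.

\bibitem{CNW} J. Chover, P. Ney and S. Wainger, \emph{Functions of
probability measures}, J. Analyse Math. 26 (1973), 255--302.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green,
\emph{Dispersive estimates for higher order Schr\"odinger operators with
scaling-critical potentials}, arXiv:2308.11745.

\bibitem{EGL} M. B. Erdo\u{g}an, W. R. Green and K. LaMaster,
\emph{$L^p$ boundedness of wave operators for higher order Schr\"odinger
operators with threshold eigenvalues}, arXiv:2506.16378.

\bibitem{FY} D. Finco and K. Yajima, \emph{The $L^p$ boundedness of wave
operators for Schr\"odinger operators with threshold singularities II.
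Even dimensional case}, arXiv:math-ph/0605036.

\bibitem{GGodd} M. Goldberg and W. R. Green, \emph{Dispersive estimates for
higher dimensional Schr\"odinger operators with threshold eigenvalues I:
The odd dimensional case}, arXiv:1409.6323.

\bibitem{GG} M. Goldberg and W. R. Green, \emph{Dispersive estimates for
higher dimensional Schr\"odinger operators with threshold eigenvalues II:
The even dimensional case}, J. Spectr. Theory 7 (2017), 33--86;
arXiv:1409.6328.

\bibitem{GGwave} M. Goldberg and W. R. Green, \emph{The $L^p$ boundedness
of wave operators for Schr\"odinger operators with threshold
singularities}, Adv. Math. 303 (2016), 360--389.

\bibitem{GV} M. Goldberg and M. Visan, \emph{A counterexample to dispersive
estimates for Schr\"odinger operators in higher dimensions}, Comm. Math.
Phys. 266 (2006), 211--238.

\bibitem{Jen} A. Jensen, \emph{Spectral properties of Schr\"odinger
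operators and time-decay of the wave functions. Results in $L^2(\R^m)$,
$m\geq5$}, Duke Math. J. 47 (1980), 57--80.

\bibitem{JK} A. Jensen and T. Kato, \emph{Spectral properties of
Schr\"odinger operators and time-decay of the wave functions}, Duke Math.
J. 46 (1979), 583--611.

\bibitem{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent
expansions at thresholds}, Rev. Math. Phys. 13 (2001), 717--754.

\bibitem{JSS} J.-L. Journ\'e, A. Soffer and C. D. Sogge, \emph{Decay
estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. 44 (1991),
573--604.

\bibitem{Sim} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math.
Soc. (N.S.) 7 (1982), 447--526.

\end{thebibliography}

\end{document}
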